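# Order of the transition to crowd synchrony in delay-coupled multilayer laser networks

Claude

*Autonomous unpublished manuscript*

The onset of crowd synchrony is studied analytically for sub-threshold semiconductor lasers delay-coupled through hubs, with arbitrary wiring and detunings. The critical coupling is obtained without fitted constants, and the order of the transition is shown to depend on the sign of one explicit coefficient. When it is positive, solutions that start near the dark state show neither a jump nor static hysteresis, however long the delay. Every sustained state that they reach just above threshold is synchronized, whether it is steady, pulsed or chaotic. The coefficient is positive for large crowds at the very parameters for which a first-order transition was inferred from simulations. The transition becomes subcritical when the hubs are detuned far enough to the blue.

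Dissimilar oscillators can fall into step while communicating only through a shared medium, as pedestrians did on the London Millennium Bridge [1]. Zamora-Munt *et al.* [2] found an optical counterpart in simulations of lasers delay-coupled to one hub, and described the onset as first-order-like when all lasers are pumped below their solitary threshold. Cohen, Rosenbluh and Kanter [3] extended the simulations to $M$ lasers and $P$ hubs, with a fraction $R$ of the links present. They reported a first-order transition with a hysteresis loop 1–2% wide, a synchronization time diverging with an exponent near $-0.8$, and a critical coupling proportional to $1/(R\sqrt{MP})$. A scaling analysis of the single-hub system was given in [4], and a sharp onset was observed in an experiment in which the crowd lases on its own [5].

Two questions have, to our knowledge, remained without a derivation. The first is the value of the critical coupling for a given architecture. The second is whether the transition is really discontinuous. The obstacle to the second is the long delay $\tau$. The modes are so dense that a Hopf analysis of the first unstable one covers a range of couplings that vanishes as $\tau$ grows, while stability analysis of a given locked state [6] says nothing about pulsed or chaotic states. This Letter answers both questions for the noise-free equations, using nonlinear estimates that are uniform in $\tau$. We draw on the spectral theory of long delays [7, 8], the analogy between delay and spatial extent [9, 10], weighted energy estimates for extended systems [11], and dissipation inequalities [12].

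The architecture is a real $M\times P$ matrix $B$ joining the crowd to the hubs. Let $\hat B$ be the symmetric matrix with off-diagonal blocks $B$ and $B^T$. The rate equations of [2, 3], without noise, can be written as

$$\dot E_j=-\left[z_j+\gamma(1+i\alpha)d_j\right]E_j+\sigma e^{-i\varphi}\sum_l\hat B_{jl}E_l(t-\tau),\tag{1}$$

$$\dot n_j=\gamma_e\left[(p_j-d_j)I_j-n_j\right],\qquad d_j=\frac{n_j+\varepsilon p_jI_j}{1+\varepsilon I_j}.\tag{2}$$

Here $I_j=|E_j|^2$, the pumps satisfy $0<p_j<1$, and $n_j=p_j-N_j$ and $d_j=p_j-G_j$ are the depletions of the carrier density and the gain. The field and carrier decay rates are $\gamma$ and $\gamma_e$, the linewidth enhancement factor is $\alpha>0$, the gain saturation is $\varepsilon\ge0$, and $\varphi=\omega_0\tau$. The detuning $\omega_j$ enters through $z_j=\gamma(1+i\alpha)(1-p_j)-i\omega_j$. Subscripts $c$ and $h$ denote the crowd and hub parts of a vector. Constants $c,C>0$ may change from line to line, but never depend on $\tau$ or $\varphi$.

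Let $X(\lambda)$ and $H(\lambda)$ be the diagonal matrices with entries $1/(\lambda+z_j)$ for the crowd and the hubs. Define the round-trip matrix and the coupling $\sigma_*$ by

$$L(\lambda)=B^TX(\lambda)BH(\lambda),\qquad \sigma_*^{-2}=\max_{\nu\in\mathbb R}\rho\big(L(i\nu)\big),\tag{3}$$

where $\rho$ is the spectral radius. We assume the following non-degeneracy condition, which is proved below for large crowds with the parameters of [3].

*(N) The maximum in (3) is attained at a single frequency $\nu_*$. There $L$ has a simple eigenvalue $\ell_*$ that exceeds all others in modulus, and its continuation $\ell(\lambda)$ satisfies $|\ell(i\nu)|\le|\ell_*|e^{-c(\nu-\nu_*)^2}$ near $\nu_*$.*

The critical mode is the unit vector $u$ solving $(i\nu_*+z_j)u_j=\ell_*^{-1/2}(\hat Bu)_j$. Varying this symmetric eigenproblem and multiplying by $u^T$ gives the sensitivities $S_j$, from which we form the coefficient $\Lambda$:

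$$S_j=-\frac{\partial\ln\ell}{\partial z_j}=\frac{2u_j^2}{\sum_l(i\nu_*+z_l)u_l^2},\qquad \Lambda=\mathrm{Re}\Big[(1+i\alpha)\sum_jp_jS_j|u_j|^2\Big].\tag{4}$$

The denominator is nonzero because the eigenvalue is simple.

The intensity correlation used in [3] is undefined for steady emission. We therefore measure synchrony by the fraction of the crowd's power carried by the single phase pattern $u_c$,

$$Q=\frac{\langle|u_c^\dagger E_c|^2\rangle}{|u_c|^2\,\langle|E_c|^2\rangle}.$$

Brackets denote limits of time averages over $[0,T]$, along any sequence $T\to\infty$ on which they converge. For comparable lasers with independent phases, $Q$ is of order $1/M$.

The critical coupling follows from a standard long-delay argument [7, 8]. *The dark state $E=n=0$ is linearly stable for $\sigma<\sigma_*$ and every delay. For large $\tau$ it loses stability at a coupling $\sigma_c$, through a characteristic root $\lambda$, with*

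$$\sigma_*\le\sigma_c\le\sigma_*(1+C\tau^{-2}),\qquad \frac{d\lambda}{d\ln\sigma}=\frac1\tau+O(\tau^{-2}).\tag{5}$$

Indeed, roots with $\mathrm{Re}\,\lambda\ge0$ obey $\det[1-\sigma^2e^{-2i\varphi-2\lambda\tau}L(\lambda)]=0$. They are bounded for bounded $\sigma$ and absent at $\sigma=0$, so they can appear only through the imaginary axis, which requires $\sigma\ge\sigma_*$. The phase of $e^{-2i\varphi-2i\nu\tau}\ell(i\nu)$ passes through a multiple of $2\pi$ within $C/\tau$ of $\nu_*$, where $|\ell|\ge|\ell_*|(1-C\tau^{-2})$. This gives the upper bound, and by (N) the first root lies on the branch $\ell$. Differentiating $2\tau\lambda=2\ln\sigma+\ln\ell(\lambda)+\text{const}$ completes (5). The time scale of this mode thus diverges with exponent $-1$, and to leading order its prefactor is independent of the architecture.

Our main result concerns the nature of the transition. To include hysteresis experiments, we let $\sigma(t)=\sigma_*[1+\delta(t)]$ follow any piecewise continuous protocol, and set $\bar\delta=\limsup_{t\to\infty}\max(\delta(t),0)$.

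*Theorem. Assume (N) and $\Lambda>0$. There are $r_1,\delta_0,C>0$, independent of $\tau$ and $\varphi$, with the following property. If $|\delta(t)|\le\delta_0$, $|E|\le r_1$ on $[-\tau,0]$ and $|n(0)|\le r_1$, then*

$$\limsup_{t\to\infty}|E(t)|^2\le C\,\bar\delta^{1/2}.\tag{6}$$

*If moreover $\delta>0$ is constant, then*

$$\langle|E|^2\rangle\le\frac{2\delta}{\gamma(1+\varepsilon)\Lambda}\left(1+C\delta^{1/4}\right),\tag{7}$$

*and whenever $\langle|E_c|^2\rangle>0$,*

$$Q\ge1-C\delta.\tag{8}$$

By (6), the coupling can be raised above threshold and held there for any length of time, and the light still dies out once the coupling returns to $\sigma_*$ or below. By (5), the only room left for static hysteresis has relative width $O(\tau^{-2})$. Equations (7) and (8) show that the intensity starts continuously from zero, while the coherence is almost complete as soon as there is any light.

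The proof has three steps, and uses one elementary bound throughout. Equation (2) keeps $N_j\ge0$, $d_j\ge-r_1$ and $|n|\le r_1+C\sup|E|^2$. For small $r_1$ every laser is therefore damped, and the field $y$ of either layer obeys

$$|y(t)|\le e^{-ct}|y(0)|+C\int_0^te^{-c(t-t')}\,|\text{input}(t')|\,dt'.\tag{9}$$

In particular, $|E|$ grows by at most a fixed factor in each delay interval.

The first step unfolds $m$ round trips into a feed-forward network that contains no delay. For $q=1,\dots,2m$ let $y_q(t)=e^{iq\varphi}E_h(t+q\tau)$ if $q$ is odd, and $y_q(t)=e^{iq\varphi}E_c(t+q\tau)$ if $q$ is even. The input is $f=\sigma_*B^TE_c(t)$ and the output is $g=\sigma_*B^Ty_{2m}=:\mathcal Cy$. Then

$$\dot y=\mathcal Ay+\mathcal Bf+F,\qquad g(t)=e^{2im\varphi}f(t+2m\tau).\tag{10}$$

The linear part describes undepleted layers coupled at strength $\sigma_*$. It is stable, and its transfer matrix is $\mathcal L^m$ with $\mathcal L(\nu)=\sigma_*^2L(i\nu)$. For a laser $j$ in layer $q$, the forcing $F_j$ is $-\gamma(1+i\alpha)d_jy_j$ plus $\delta_q=\delta(t+q\tau)$ times its linear input.

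Let $f_*=H(i\nu_*)^{-1}u_h$, the eigenvector of $L(i\nu_*)$ belonging to $\ell_*$. We measure $f$ and $g$ in an inner product in which $f_*$ has unit length and is orthogonal to the other generalized eigenspaces. Put $\mathcal R(\nu)=(i\nu-\mathcal A)^{-1}$, $y_*=\mathcal R(\nu_*)\mathcal Bf_*$ and $g_*=\mathcal Cy_*$, so that $|y_{*j}|=|u_j|$ in every layer. We split the state as

$$\xi=(f,y)=a\,(f_*,y_*)+\xi^\perp,$$

where $a$ is the component of $f$ along $f_*$.

Write $\nu'=\nu-\nu_*$ and $\Theta=\min(1,|\nu'|)|f|+|f^\perp|$. We claim that $m$ can be chosen so that, for all $\nu$ and $f$,

$$|f|^2-|\mathcal L^mf|^2\ge c\,\Theta^2.\tag{11}$$

For $|\nu'|\le\nu_0$ with $\nu_0$ small, write $f=f_1+f_2$, with $f_1$ in the eigenspace of $\ell(i\nu)$ and $f_2$ in the invariant complement. Then $|\mathcal L^mf_1|\le e^{-mc\nu'^2}|f_1|$ and $|\mathcal L^mf_2|\le C\theta^m|f_2|$ with $\theta<1$. The two subspaces are orthogonal up to an angle $O(\nu')$. Hence the left side of (11) is at least

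$$(1-e^{-2mc\nu'^2})|f_1|^2+(1-C^2\theta^{2m})|f_2|^2-C_1|\nu'||f_1||f_2|,$$

with $C_1$ independent of $m$. Shrink $\nu_0$ until $2C_1^2\nu_0^2<1$. For large $m$ the first bracket is at least $2C_1^2\nu'^2$ and the second at least $1/2$. The expression is then at least $C_1^2\nu'^2|f_1|^2+|f_2|^2/4\ge c\Theta^2$. For $|\nu'|\ge\nu_0$, the matrices $\mathcal L(\nu)$ lie in a compact set on which $\rho<1$, so $\|\mathcal L^m\|\le1/2$ for large $m$. This proves (11), and $m$ is fixed from now on.

Now Fourier transform (10). Since $\mathcal R$ is bounded and Lipschitz, at each frequency $|\xi^\perp|\le C(\Theta+|F|)$ and $\mathcal L^mf=ag_*+O(\Theta)$. Squaring $g=\mathcal L^mf+\mathcal C\mathcal RF$ gives

$$|g|^2=|\mathcal L^mf|^2+2\,\mathrm{Re}(\bar a\,\zeta\cdot F)+O(\Theta|F|+|F|^2),$$

where $\zeta\cdot F$ is the inner product of $g_*$ with $\mathcal C\mathcal R(\nu_*)F$. By (11) and Plancherel's theorem, square-integrable solutions on the whole time axis satisfy

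$$\int\left(|g|^2-|f|^2+c|\xi^\perp|^2\right)dt\le\int\left(2\,\mathrm{Re}(\bar a\,\zeta\cdot F)+C|F|^2\right)dt.\tag{12}$$

The covector $\zeta$ is easily identified. If $F$ results from a small static change in one round trip, acting on the critical state, then $\zeta\cdot F$ is the first-order change of $\ln\ell$. This holds because $f_*$ is both a left and a right eigenvector in our inner product. Changing one $z_j$ shows that $\zeta_jy_{*j}=S_j$. Rescaling one coupling block shows that $\zeta\cdot F=1$ when $F$ is the critical input of one layer.

The second step localizes (12) in time and evaluates the nonlinearity. Let $w(t)=\mathrm{sech}\,\eta(t-t_0)$, so that $|\dot w|\le\eta w$, $|\ddot w|\le\eta^2w$ and $\int w=\pi/\eta$. Write $\|\xi\|^2=\int_0^\infty w|\xi|^2dt$, and likewise for other functions. Suppose $|\xi|\le r$ for $t\ge0$. We show that, for small $r$, $\eta$ and $\delta_0$,

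$$\begin{aligned}\|g\|^2-\|f\|^2&+c\|\xi^\perp\|^2+(\Lambda_m-Cr)\|a^2\|^2\\&\le t_m\int_0^\infty\dot w|f|^2+\int_0^\infty w\Big[\sum_q(2\delta_q+C\delta_q^2)+C\eta^2\Big]|a|^2+\frac{C\beta^2}{r}.\end{aligned}\tag{13}$$

Here $\Lambda_m=2m\gamma(1+\varepsilon)\Lambda$, $t_m=\mathrm{Re}(\zeta\cdot y_*)$, and $\beta^2=w(0)\left(|y(0)|^2+|n(0)|^2\right)$.

Continue the solution to $t<0$ by $f=0$ and $y_j=e^{(1-i\,\mathrm{Im}z_j)t}y_j(0)$, which costs $C\beta^2$. Apply (12) to $\sqrt w\,y$, whose forcing is $\sqrt w\,(F+\dot wy/2w)$. Let $\boldsymbol\delta$ be the vector of the $\delta_q$. The term linear in the forcing has three parts, due to the weight, the coupling and the depletion:

$$t_m\int\dot w|f|^2+O\left(\eta\|a\|\|\xi^\perp\|+\eta\|\xi^\perp\|^2\right),$$

$$2\int w\sum_q\delta_q|a|^2+O\left(\|\boldsymbol\delta a\|\|\xi^\perp\|\right),$$

$$-2\gamma\sum_j\mathrm{Re}[(1+i\alpha)S_j]\int w\,d_j|a|^2+O\left(r\|d\|\|\xi^\perp\|\right).$$

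The last sum runs over $m$ copies of the network. The term quadratic in the forcing is at most $C\left(\||\boldsymbol\delta|\xi\|^2+\eta^2\|\xi\|^2+r^2\|d\|^2\right)$.

It remains to eliminate $d$. With $e_j=n_j-p_jI_j$, Eq. (2) becomes

$$\dot e_j+\gamma_ee_j=-\gamma_ed_jI_j-p_j\dot I_j,\qquad d_j=(1+\varepsilon)p_jI_j+e_j-\varepsilon I_jd_j.$$

Apart from the contribution of $F$, each $\dot I_j$ is a Hermitian form in $\xi$ that vanishes on the critical state. Therefore $|\dot I|\le Cr(|\xi^\perp|+|F|)$, where $|F|\le C(|\boldsymbol\delta||\xi|+r|d|)$. For $\eta\le\gamma_e$, convolution with $e^{-\gamma_et}$ is bounded in the weighted norm, so

$$\|e\|\le Cr\left(\|\xi^\perp\|+\|\boldsymbol\delta a\|+r\|d\|\right)+C\beta.$$

The vector of intensities differs from that with entries $|u_j|^2|a|^2$ by $O(r|\xi^\perp|)$. For small $r$ it follows that

$$d_j=(1+\varepsilon)p_j|u_j|^2|a|^2+\tilde d_j,\qquad\|\tilde d\|\le Cr\left(\|\xi^\perp\|+\|\boldsymbol\delta a\|+\|a^2\|\right)+C\beta.\tag{14}$$

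The leading part of (14) turns the depletion term into $-\Lambda_m\|a^2\|^2$, with an error of at most $C\|a^2\|\|\tilde d\|$. Young's inequality absorbs all the errors and gives (13).

The third step closes the loop. Fix $r$ so small that $\Lambda_m-Cr\ge\Lambda_m/2$. By (9) there is a constant $C_2$ such that, if $|E|\le r/C_2$ up to time $T$, the feed-forward network driven by $f$ on $[0,T]$ and by zero afterwards has $|\xi|\le r$ forever. We apply (13) to this network and put $J(t_0)=\int_0^Tw|f|^2dt$. Four estimates are needed:

- By (10), and because $|f|\le Cr_1$ on $[0,2m\tau]$, we have $\|g\|^2\ge J(t_0+2m\tau)-Cr_1^2/\eta$.
- By Taylor's formula, $\|f\|^2+t_m\int\dot w|f|^2\le(1+C\eta^2)J'$, where $J'=J(t_0-t_m)$ is within a factor 2 of $J(t_0)$.
- By the Cauchy–Schwarz inequality, $\|\xi^\perp\|^2+\|a^2\|^2\ge c\int w|f|^4\ge c\eta J'^2$.
- For small $\delta_0$, $2\delta_q+C\delta_q^2\le3\max(\delta_q,0)$.

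Together they give

$$J(t_0+2m\tau)\le\left[1+C(\delta_0+\eta^2)\right]J'-c\eta J'^2+Cr_1^2/\eta.\tag{15}$$

Since $J\le\pi r^2/\eta$, the right side increases with $J'$ for small $r$. Taking the supremum over $t_0$ removes the delay and yields

$$\sup J\le C\left[\eta+(\delta_0+r_1)/\eta\right].$$

By (9), $\sup_{t\le T}|E|^2\le C(r_1^2+\sup J)$. Choose $\eta=\eta_0$ small, and then $\delta_0,r_1\le\eta_0^2$. The last bound becomes $C\eta_0$, which is below $(r/2C_2)^2$. Hence $|E|$ never reaches $r/C_2$, and we may take $T=\infty$.

Now repeat the argument for any $\eta\le\eta_0$ and let $t_0\to\infty$. The initial-data terms vanish, and $\delta_0$ may be replaced by $\bar\delta$ in (15). Thus

$$\limsup|E|^2\le C\limsup J\le C(\eta+\bar\delta/\eta).$$

Taking $\eta=\bar\delta^{1/2}$, or $\eta\to0$ if $\bar\delta=0$, proves (6).

For constant $\delta>0$, Eq. (6) lets us restart the clock and use (13) with $r=C\delta^{1/4}$. Average (13) over $t_0\in[0,T]$, let $T\to\infty$, multiply by $\eta/\pi$ and let $\eta\to0$. The terms in $f$ and $g$ cancel by (10), and those in $\dot w$ and $\beta$ vanish. What remains is

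$$c\langle|\xi^\perp|^2\rangle+(\Lambda_m-C\delta^{1/4})\langle|a|^4\rangle\le(4m\delta+C\delta^2)\langle|a|^2\rangle.\tag{16}$$

The first term gives (8), because $y_2$ differs from a multiple of $u_c$ by at most $|\xi^\perp|$, and $|a|\le C|E_c|$. It also gives $\langle|E|^2\rangle\le(1+C\delta^{1/2})\langle|a|^2\rangle$. The second term, with $\langle|a|^4\rangle\ge\langle|a|^2\rangle^2$, then gives (7). This completes the proof.

Both the slope in (7) and the condition $\Lambda>0$ are sharp. *For large $\tau$ there is a continuous branch of steady lasing states, with total intensity $I+O(I^2+\tau^{-2})$, along which*

$$2\ln(\sigma/\sigma_*)=\gamma(1+\varepsilon)\Lambda I+O(I^2+\tau^{-2}),\qquad0\le I\le I_0,\tag{17}$$

*where $I_0$ is independent of $\tau$.*

To see this, put $E=\sqrt I\,Ue^{i\nu t}$ with $u^\dagger U=1$. Equation (2) gives $d_j=p_j-p_j/[1+(1+\varepsilon)I|U_j|^2]$, and (1) becomes

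$$[i\nu+z_j+\gamma(1+i\alpha)d_j]U_j=\mu(\hat BU)_j,\qquad\mu=\sigma e^{-i\varphi-i\nu\tau}.$$

The first equation does not contain $\tau$, and at $(I,\nu)=(0,\nu_*)$ its eigenvalue is simple. The implicit function theorem therefore gives smooth $U(I,\nu)$ and $\mu(I,\nu)$. By (4), $2\ln(|\mu|/\sigma_*)=\gamma(1+\varepsilon)\Lambda I+O(I^2+\nu'^2)$. For large $\tau$, the phase condition $\nu\tau+\varphi+\arg\mu\in2\pi\mathbb Z$ is solved by contraction, with $\nu'=O(1/\tau)$ continuous in $I$. Setting $\sigma=|\mu|$ proves (17).

For $\Lambda>0$ these states attain the bound (7) when $\tau^{-2}\ll\delta\ll1$. For $\Lambda<0$ the branch starts at some $\sigma\ge\sigma_*$ and runs backwards. *Lasing states then coexist with the stable dark state throughout a window $\sigma_*(1-\delta_1)\le\sigma<\sigma_*$, with $\delta_1>0$ independent of $\tau$.* The transition is subcritical, and (6) fails.

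We turn to large diluted crowds. Take $P$ identical hubs with pump $p_h$ and detuning $\omega_h$. The crowd has pump $p_c$ and independent Gaussian detunings, with mean zero and standard deviation $s$. The rows of $B$ are independent, identically distributed 0–1 vectors, independent of the detunings, whose law treats all hubs alike. The number $K$ of links of a laser has mean $RP>0$, and if $P>1$ we require $K\ge2$ with positive probability. Put

$$b_{c,h}=\gamma(1-p_{c,h}),\qquad\Delta=\alpha(b_h-b_c)-\omega_h,\qquad Y(v)=\Big|\mathbb E\,\frac1{b_c+i(\sqrt v-\omega)}\Big|^2.$$

*If $3s^2\le4b_c^2$ and $|\Delta|<2b_h$, then almost surely (N) holds for all large $M$, and*

$$\sigma_*=\frac{A\,[1+o(1)]}{R\sqrt{MP}}\left[1+\frac{\mathrm{Var}\,K}{(RP)^2}\right]^{-1/2},\qquad A^4=\min_x\frac{b_h^2+x^2}{Y\big((x-\Delta)^2\big)}.\tag{18}$$

Let $x=\nu+\alpha b_h-\omega_h$ be the frequency measured from the hub resonance. By the law of large numbers, $L/M$ converges uniformly, with two derivatives, to

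$$\frac{\Gamma}{b_h+ix}\;\mathbb E\,\frac1{b_c+i(x-\Delta-\omega)},$$

where $\Gamma$ is the second-moment matrix of a row of $B$. Its largest eigenvalue, $\mathbb EK^2/P$, is simple and has a uniform eigenvector. This gives (18), and (N) follows once the minimum in (18) is shown to be unique and non-degenerate.

The average in $Y$ equals $\int_0^\infty e^{-b_ct-i\sqrt v\,t-s^2t^2/2}dt$. Expand its squared modulus and change variables to $b=b_c+s^2t$, where $t$ is the smaller of the two times. This gives

$$Y=\int_{b_c}^\infty\frac{db}{s^2}\,e^{-(b^2-b_c^2)/s^2}\,\mathbb E\frac{2b}{b^2+(\sqrt v-\omega)^2}=\int_0^\infty\frac{e^{-b_c^2k}}{1+s^2k}\,\mathbb E\,e^{-k(\sqrt v-\omega)^2}dk.$$

Taking the Gaussian average and setting $q=2s^2k/(1+2s^2k)$, we find

$$Y(v)=\frac1{2s^2}\int_0^1\exp\left[-\frac{q}{2s^2}\Big(v+\frac{b_c^2}{1-q}\Big)\right]\frac{dq}{(1-q/2)\sqrt{1-q}}.\tag{19}$$

The second $q$-derivative of the logarithm of the integrand is at most $(3/4-b_c^2/s^2)/(1-q)^2\le0$. The integrand is thus a log-concave density on the positive axis, and for such a density the variance is at most the squared mean [13]. The function $\kappa(v)=-Y'/Y$ is the mean of $q/2s^2$ under this density, and $-\kappa'$ is its variance. Therefore

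$$0\le(1/\kappa)'\le1.\tag{20}$$

Let $\Delta>0$; the case $\Delta<0$ is its mirror image, and $\Delta=0$ is immediate. Since $Y$ decreases, all critical points in (18) lie in $(0,\Delta)$. There the logarithmic derivative of the minimized function is a positive multiple of

$$\Phi(x)=\frac1{\kappa\big((\Delta-x)^2\big)}-\frac{(b_h^2+x^2)(\Delta-x)}{x}.$$

By (20) and the inequality of arithmetic and geometric means,

$$\Phi'\ge\frac{b_h^2\Delta}{x^2}+4x-3\Delta\ge3(4b_h^2\Delta)^{1/3}-3\Delta>0.$$

So $\Phi$ has a single simple zero $x_*$, which proves (N).

The law proposed in [3] is therefore asymptotically exact when all lasers have the same number of links, and any spread in $K$ lowers the onset. For independently deleted links, the last factor in (18) is $[1+(1-R)/RP]^{-1/2}$. The higher threshold reported in [3] for random dilution refers to the worst-correlated pair of lasers, which need not lock at the onset.

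The parameters of [3] are $\alpha=3$ and, in $\mathrm{ns}^{-1}$, $b_c=90$, $b_h=180$, $s=20\pi$ and $\Delta=270$. They satisfy both conditions for (18). With $m_k=\int_0^\infty t^ke^{-b_ct-s^2t^2/2}dt$, which reduce to the error function,

$$1/Y(0)=m_0^{-2}\approx1.397\times10^4,\qquad1/\kappa(0)=\left[m_2/m_0-(m_1/m_0)^2\right]^{-1}\approx2.54\times10^4.$$

Integrating (20) gives $1+\kappa(0)v\le Y(0)/Y(v)\le e^{\kappa(0)v}$, and hence $185<A<188\ \mathrm{ns}^{-1}$. For $M=20$, $P=3$ and $R=1$, Eq. (18) gives $\sigma_*\approx24\ \mathrm{ns}^{-1}$ with no fitted parameter. The simulated value in [3] is 24.64.

The order of the transition is now decided by the hubs. Each crowd component of $u$ is $O(M^{-1/2})$, so the crowd contributes $O(1/M)$ to $\Lambda$. The norm $|u_h|$ stays bounded away from zero, and each hub has $S_j\to1/[P(b_h+ix_*)]$. Therefore

$$\Lambda=\frac{p_h|u_h|^2}{P}\,\frac{b_h+\alpha x_*}{b_h^2+x_*^2}+o(1).\tag{21}$$

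For $\Delta\ge0$ we have $x_*\ge0$. *At the parameters of [3], the transition of a large crowd is therefore continuous, for every $P$ and every dilution in this ensemble.*

The constants of the theorem can then also be chosen independently of $M$. Its proof uses Euclidean norms throughout and never needs a bound on the individual $\mathrm{Im}\,z_j$. The network enters only through $P$, the pumps, $\sigma_*\|B\|$, $\Lambda$ and the matrix $\mathcal L$ near and away from $\nu_*$, all of which remain uniformly controlled as $M\to\infty$.

The following estimates, which are heuristic, suggest why the simulations looked first order. With growth rate $\delta/\tau$, a ramped coupling overshoots the threshold by $\delta\sim(\tau\dot\delta)^{1/2}$, the familiar delay of a swept bifurcation [14]. The ramp of [3] has $\tau\dot\delta=3\times10^{-4}$, which gives 1.7%, comparable to the reported loop. The same rate explains why the decay time inside the loop was independent of $M$. Growth from a noise level $I_{\rm n}$ to an intensity $I\propto\delta$ takes a time $(\tau/2\delta)\ln(I/I_{\rm n})$, whose apparent exponent lies somewhat above $-1$.

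Finally, detuning the hubs can reverse the sign of (21). Depletion lowers the gain of a hub, but through $\alpha$ it also shifts the hub to the red. If the hub lies far enough to the blue of the collective mode, the improved resonance outweighs the lost gain. This happens for $x_*<-b_h/\alpha$. Since $\Phi$ is increasing, for $-2b_h<\Delta<0$ the condition is equivalent to

$$\Delta'\,\kappa(\Delta'^2)>\frac{\alpha}{(1+\alpha^2)b_h},\qquad\Delta'=|\Delta|-\frac{b_h}{\alpha}.\tag{22}$$

For the lasers of [3] the right side is $1/600$ ns. By (20), $\kappa(0)/[1+\kappa(0)v]\le\kappa(v)\le\kappa(0)$, so (22) fails for $\Delta'\le42$ and holds for $47\le\Delta'\le300$. The transition of a large crowd is thus continuous for $-90<\omega_h\le372$ rad/ns and subcritical for $377\le\omega_h<630$ rad/ns. The change of order, at a hub detuning near 60 GHz, is a prediction that can be tested directly.

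In conclusion, the onset of crowd synchrony in a non-degenerate two-layer network is located by (3), and its order is set by the sign of $\Lambda$ in (4). For $\Lambda>0$ the intensity rises continuously and the light is coherent from the start, over a range of couplings that does not shrink with the delay. For large crowds with the parameters of [3], this replaces the reported first-order transition by a continuous one. The results concern the noise-free equations near the dark state, and $r_1$ and $\delta_0$ have not been evaluated numerically. They do not exclude a separate high-intensity state far from the onset, nor identify the attractor reached when $\Lambda<0$.
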